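\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathrm{fp}\!}

\title[Expansions for conditioned heavy-tailed walks]{Complete asymptotic expansions for heavy-tailed random walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be an integer-valued random walk such that $S_n/n^{1/\alpha}$ converges to a two-sided strictly stable law of index $\alpha\in(0,2]$, and let $\tau_x=\inf\{n\ge1:x+S_n\le0\}$. We expand $\pr(x+S_n=y,\tau_x>n)$ to every order in powers of $n$ and $\log n$, in three overlapping regimes which cover all pairs of endpoints. The only further assumption is that $\pr(S_1=\pm k)$ can be expanded in powers of $k$ and $\log k$. This assumption is also necessary, and a complete expansion for the free walk is not enough. We expand $\pr(\tau_x>n)$ as well. Killing can create logarithms which are absent for the free walk, and we compute the resulting logarithmic continuity correction.
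\end{abstract}

\maketitle

\section{Introduction}
Let $X_1,X_2,\dots$ be independent copies of an integer-valued random variable $X$ of maximal span $1$, and put $S_0=0$, $S_n=X_1+\dots+X_n$. For integers $x,y\ge1$ we study
\[
\tau_x:=\inf\{n\ge1:x+S_n\le0\},\qquad p_n(x,y):=\pr(x+S_n=y,\tau_x>n).
\]
The leading term of $p_n(x,y)$ is known for all asymptotically stable walks. It was found by Vatutin and Wachtel \cite{VW} for a walk starting at the boundary and by Doney \cite{Doney} for other starting points. Its form depends on which endpoints are of the order of $S_n$.

Higher-order terms have been obtained for walks with a Gaussian limit. Borovkov \cite{Borovkov} and Nagaev \cite{Nagaev} expanded the law of the maximum, and Siegmund \cite{Siegmund} expressed the first correction as a shift of the barrier. Denisov, Tarasov and Wachtel \cite{DTW1,DTW2} expanded the local probabilities of a walk started at zero, and Tarasov \cite{Tarasov} treated arbitrary endpoints. These expansions need more and more finite moments as the number of terms grows. So they stop after finitely many terms when $X$ has a power tail, and they say nothing when the variance is infinite.

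For the free walk, expansions around stable laws go back to Cram\'er \cite{Cramer}; see \cite{CJR} for lattice walks. For the killed walk with $\alpha<2$, the corrections we know of concern other quantities. Bisewski and Ivanovs \cite{BI} found the first correction to the crossing probability for the skeleton of a L\'evy process when $\alpha>1$. Corrections to the expected maximum of L\'evy flights, in some cases logarithmic, were computed in \cite{CM,MMS}.

In this paper we obtain expansions of all orders, for every stable index and all endpoints, and we determine exactly which walks have them. Two effects appear that are invisible when all moments are finite. First, irregularities of the step distribution which the free walk smooths out remain visible after killing. Second, killing can slow down the convergence by a factor $\log n$.

\subsection{Navigation of the paper}
Section~\ref{sec:main} states the results and describes the method. Section~\ref{sec:prelim} introduces an algebra of two-scale functions, and Section~\ref{sec:WH} shows that it contains the Wiener--Hopf factors. Theorems~\ref{thm:1}--\ref{thm:4} are proved in Section~\ref{sec:proofs}, Theorem~\ref{thm:5} in Section~\ref{sec:log}, and Theorem~\ref{thm:6} in Section~\ref{sec:converse}.

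\section{Main results}\label{sec:main}
Put $\varphi(t)=\E e^{itX}$, $\psi=1-\varphi$ and $c_n=n^{1/\alpha}$. We always assume:
\begin{itemize}
\item[(S)] $S_n/c_n$ converges in law to $Y_1$, where $Y$ is a non-degenerate strictly stable process with index $\alpha\in(0,2]$ and $\rho:=\pr(Y_1>0)\in(0,1)$.
\end{itemize}
With $\rho^*=1-\rho$, this means that for some $C_Y>0$
\[
\psi(t)\sim\psi_0(t):=C_Y(-it)^{\alpha\rho}(it)^{\alpha\rho^*},\qquad t\to0.
\]
Recall that $\alpha\rho\le1$, $\alpha\rho^*\le1$ and $\operatorname{Re}\psi_0(t)>0$ for $t\ne0$.

\begin{definition}
A \emph{monomial with exponent} $a\in\R$ is a function $z^a\log^kz$, $k\in\Z_+$. A function or sequence has a \emph{power-log expansion} at infinity (at zero) if, for every $R$, it differs from a finite linear combination of monomials by $O(z^{-R})$ (by $O(z^R)$). The expansion is \emph{smooth} if it can be differentiated term by term any number of times. On the negative half-line we use $|z|$ in place of $z$, with coefficients of its own.
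\end{definition}

Our assumption on the tails is:
\begin{itemize}
\item[(T)] $\pr(X=k)$ and $\pr(X=-k)$ have power-log expansions as $k\to\infty$.
\end{itemize}
It holds for Zipf laws and for the integer parts of Pareto, Student and stable variables. The expansions may be zero, so (T) also holds when all moments are finite. The two tails may be of different orders.

Under (S) and (T), Lemma~\ref{lem:fourier} shows that $\psi/\psi_0-1$ has smooth power-log expansions at $0\pm$ with positive exponents. Let $\cI$ be the additive semigroup generated by these exponents and by $0$, $1$ and $\alpha$. It has finitely many elements in any bounded interval.

In the series below, $\gamma$ runs over $\cI$ and, for each $\gamma$, the index $k$ runs over a finite subset of $\Z_+$. The sign $\simeq$ has the following meaning. For every $\eta\in(0,1)$ and $R>0$, and for all $N\ge N_0(\eta,R)$, the part of the series with $\gamma\le N$ differs from the left-hand side by $O(n^{-R})$, uniformly in the stated range. The coefficients do not depend on $\eta$, $R$ or $N$. For the free walk one has
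\begin{equation}\label{eq:free}
\pr(S_n=z)\simeq\frac1{c_n}\sum_{\gamma,k}\frac{\log^kc_n}{c_n^\gamma}\,g_{\gamma,k}\Big(\frac z{c_n}\Big),\qquad z\in\Z;
\end{equation}
the standard proof is recalled in Section~\ref{sec:proofs}.

We start with two endpoints near the boundary.
\begin{theorem}\label{thm:1}
Assume \textup{(S)} and \textup{(T)}. There are functions $U_{\gamma,k}$ such that
\[
p_n(x,y)\simeq\frac1{nc_n}\sum_{\gamma,k}\frac{\log^kc_n}{c_n^\gamma}\,U_{\gamma,k}(x,y),\qquad x+y\le c_n^{1-\eta}.
\]
\end{theorem}

Let $v_+$ and $v_-$ be the renewal mass functions of the strict ascending ladder heights of $S$ and $-S$. Put $V(x)=\sum_{z<x}v_-(z)$ and $V^*(y)=\sum_{z<y}v_+(z)$. By \cite[Proposition~11]{Doney}, condition (S) alone implies that, for some $C>0$ and all fixed $x,y$,
\begin{equation}\label{eq:doney}
nc_n\,p_n(x,y)\to C\,V(x)V^*(y).
\end{equation}
This identifies the term with $\gamma=0$.

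In the second regime only the starting point is near the boundary.
\begin{theorem}\label{thm:2}
Assume \textup{(S)} and \textup{(T)}. There are functions $P_{\gamma,k}(x,v)$, smooth in $v>0$ and with power-log expansions as $v\to0$, such that
\[
p_n(x,y)\simeq\frac1{n^{\rho^*}c_n}\sum_{\gamma,k}\frac{\log^kc_n}{c_n^\gamma}\,P_{\gamma,k}\Big(x,\frac y{c_n}\Big),\qquad x\le c_n^{-\eta}\min(y,c_n).
\]
\end{theorem}

In the third regime both endpoints are far from it.
\begin{theorem}\label{thm:3}
Assume \textup{(S)} and \textup{(T)}. There are smooth functions $B_{\gamma,k}$ on $(0,\infty)^2$ such that
\[
p_n(x,y)\simeq\frac1{c_n}\sum_{\gamma,k}\frac{\log^kc_n}{c_n^\gamma}\,B_{\gamma,k}\Big(\frac x{c_n},\frac y{c_n}\Big),\qquad \min(x,y)\ge c_n^{\eta}.
\]
\end{theorem}

Comparison with \cite[Proposition~11]{Doney} shows that $P_{0,0}(x,\cdot)$ is proportional to $V(x)$ times the density of the stable meander, and that $B_{0,0}$ is the transition density at time $1$ of $Y$ killed on leaving $(0,\infty)$.

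The three theorems with $\eta=1/4$ determine $p_n(x,y)$ up to $O(n^{-R})$ for \emph{all} $x,y\ge1$. Indeed, time reversal exchanges $x$ with $y$ and $S$ with $-S$, so let $x\le y$. If $x\ge c_n^{1/3}$, use Theorem~\ref{thm:3}. If $y\le c_n^{2/3}$, use Theorem~\ref{thm:1}. Otherwise use Theorem~\ref{thm:2}.

Next we expand the survival probability. Applied to $-S$, this gives the distribution function of $\max_{j\le n}S_j$, and so a stable counterpart of the expansion in \cite{Nagaev}.
\begin{theorem}\label{thm:4}
Assume \textup{(S)} and \textup{(T)}. There are functions $V_{\gamma,k}$ and smooth functions $Q_{\gamma,k}$ such that
\begin{align*}
\pr(\tau_x>n)&\simeq\frac1{n^{\rho^*}}\sum_{\gamma,k}\frac{\log^kc_n}{c_n^\gamma}\,V_{\gamma,k}(x),&&x\le c_n^{1-\eta},\\
\pr(\tau_x>n)&\simeq\sum_{\gamma,k}\frac{\log^kc_n}{c_n^\gamma}\,Q_{\gamma,k}\Big(\frac x{c_n}\Big),&&c_n^\eta\le x\le c_n^{2-\eta}.
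\end{align*}
\end{theorem}
By the invariance principle, $Q_{0,0}(u)=\pr(u+\inf_{s\le1}Y_s>0)$.

If the expansion of $\psi$ has no logarithms, then \eqref{eq:free} has none. This is false for the killed walk.
\begin{theorem}\label{thm:5}
Assume \textup{(S)} and \textup{(T)}, and suppose that the monomials with exponent at most $1$ in the expansion of $\psi/\psi_0$ carry no logarithms. Let $\varkappa$ be the coefficient of $|t|$ in the expansion of $\log|\psi(t)/\psi_0(t)|$. Then $B_{\gamma,k}$ and $Q_{\gamma,k}$ vanish for $\gamma\le1$ and $k\ge1$, except that
\[
B_{1,1}=-\frac\varkappa\pi\,(\partial_u+\partial_v)B_{0,0},\qquad Q_{1,1}=-\frac\varkappa\pi\,Q_{0,0}'.
\]
\end{theorem}

Thus the barrier is effectively moved to the level $(\varkappa/\pi)\log c_n$, whereas in the classical continuity correction it is moved by a constant. Siegmund's formula \cite{Siegmund} for that constant contains the integral $\pi^{-1}\int_0^\infty t^{-2}\log|\psi/\psi_0|\,dt$, and the term $\varkappa|t|$ makes this integral diverge logarithmically at zero.

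For example, let $\pr(X=k)=3/(\pi^2k^2)$, $k\ne0$. Then $\psi(t)=\frac3\pi|t|(1-\frac{|t|}{2\pi})$, so that \eqref{eq:free} is a series in $1/n$ and $\varkappa=-1/(2\pi)$. For $u=x/n$ in a compact subset of $(0,\infty)$ we get
\[
\pr(\tau_x>n)=Q_{0,0}(u)+\frac{\log n}{2\pi^2n}\,Q_{0,0}'(u)+O\Big(\frac1n\Big).
\]
More generally, let $\pr(X=k)$ be proportional to $|k|^{-1-\alpha}$ with $\alpha<2$. By \eqref{eq:monomials} below, $\psi/\psi_0=1+d|t|^{2-\alpha}+O(|t|^{4-\alpha})$ with $d\ne0$. So $\varkappa\ne0$ exactly when $\alpha=2-1/j$ for an integer $j\ge1$. The effect also occurs with finite variance: for $\pr(X=k)=45/(\pi^4k^4)$ we have $\psi/\psi_0=(1-\frac{|t|}{2\pi})^2$ and $\varkappa=-1/\pi$.

Finally, condition (T) cannot be weakened.
\begin{theorem}\label{thm:6}
Assume \textup{(S)}. Suppose that the conclusions of Theorems~\ref{thm:1} and~\ref{thm:2} hold at $x=1$ for both $S$ and $-S$, with some locally finite set $\cI\subset[0,\infty)$. Then \textup{(T)} holds.
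\end{theorem}

Consider $\pr(X=k)=C(2+(-1)^k)|k|^{-1-\alpha}$, $k\ne0$, with $\alpha<2$. The alternating part contributes to $\varphi$ a function which is analytic near zero, so \eqref{eq:free} holds to all orders. But (T) fails, and hence so do the expansions for the killed walk. The principle behind \cite{Tarasov}, that free expansions yield conditioned ones, therefore needs an extra hypothesis once moments are missing.

\begin{remark}
We do not treat non-lattice walks or norming sequences with a non-constant slowly varying factor. For walks with finitely many moments and irregular tails, the finite expansions of \cite{Tarasov} are not consequences of our theorems.
\end{remark}

\subsection{About the method}
Away from the boundary, the proofs in \cite{DTW2,Tarasov} expand in powers of the overshoot. With power tails only finitely many of these powers are integrable, often none. We work instead with the resolvent $(1+q-T)^{-1}$ of the killed transition operator $T$ and, as in \cite{Borovkov}, with the Wiener--Hopf factors of $q+\psi(t)$.

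For $|q|=\eps^\alpha$ this function varies on two scales, $t\asymp1$ and $t\asymp\eps$. Its factors are obtained by a logarithm, a projection on non-negative frequencies and an exponential. Products $A(t)F(t/\eps)$ behave well under the two nonlinear operations, and sums $A(t)+F(t/\eps)$ behave well under the projection. The key point is that products can be rewritten as sums, up to any power of $\eps$. This device is modelled on the redistribution of discrepancies in compound asymptotic expansions \cite{MNP}. It describes the factors at all distances from the boundary at once, and one contour integral in $q$ then gives every regime.

\section{Preliminary results on power-log expansions}\label{sec:prelim}
Throughout, $\eps>0$ is small and $L=\log(1/\eps)$. We fix a smooth even function $\chi$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Periodic functions are identified with functions on $[-\pi,\pi]$.

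Let $\cA$ be the class of $2\pi$-periodic functions which are smooth off $2\pi\Z$ and have smooth power-log expansions at $0\pm$ with exponents $\ge0$. Let $\cF$ be the class of smooth functions on $\R\setminus\{0\}$ which have smooth power-log expansions at $0\pm$ with exponents $\ge0$ and at $\pm\infty$ with exponents $\le0$. We write $F\in\cF_0$ if, in addition, the exponents at $\pm\infty$ are negative. Both $\cA$ and $\cF$ are algebras, and they contain the exponentials of their bounded elements.

\begin{lemma}\label{lem:fourier}
\textup{(a)} $A\in\cA$ if and only if $A(t)=\sum_x\nu(x)e^{itx}$, where $\nu$ has power-log expansions at $\pm\infty$ with exponents $\le-1$.

\textup{(b)} $F\in\cF_0$ if and only if $F(\xi)=\int f(u)e^{i\xi u}du$ in the sense of distributions, where $f$ is smooth off zero and has smooth power-log expansions at $0\pm$ with exponents $>-1$ and at $\pm\infty$ with exponents $\le-1$.
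\end{lemma}
\begin{proof}
This is classical; see \cite{Lighthill}. Subtract finitely many monomials, cut off smoothly to a neighbourhood of zero or of infinity. What remains has any prescribed smoothness and decay, and so does its transform. The monomials are handled by the identities
\begin{equation}\label{eq:monomials}
\begin{split}
\int_0^\infty u^ae^{i\xi u}du&=\Gamma(a+1)(-i\xi)^{-a-1},\\
\sum_{x\ge1}x^ae^{itx}&=\Gamma(a+1)(-it)^{-a-1}+\sum_{j\ge0}\zeta(-a-j)\frac{(it)^j}{j!},\qquad 0<|t|<2\pi,
\end{split}
\end{equation}
continued analytically and differentiated in $a$. They show that a monomial with exponent $a$ at one end produces monomials with exponent $-a-1$ at the other end, together with a Taylor series at zero.
\end{proof}

Define
\[
\Pi\Big(\sum_x\nu(x)e^{itx}\Big)=\frac{\nu(0)}2+\sum_{x\ge1}\nu(x)e^{itx},\qquad F^+(\xi)=\int_0^\infty f(u)e^{i\xi u}du .
\]
By Lemma~\ref{lem:fourier}, $\Pi$ preserves $\cA$ and $F\mapsto F^+$ preserves $\cF_0$. By the theorems of M.~Riesz and Privalov \cite{Zygmund}, $\Pi$ is bounded on $L^p$ for $1<p<\infty$ and on the H\"older spaces $C^\delta$ for $0<\delta<1$.

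The next lemma is a special case of the singular asymptotics lemma; compare \cite{BS}.
\begin{lemma}\label{lem:integral}
Let $A$ be continuous on $(0,\pi]$ with a power-log expansion $\sum A_i$ at zero, and let $F$ be continuous on $(0,\infty)$ with a power-log expansion $\sum F_j$ at infinity. Here $A_i$ and $F_j$ are multiples of monomials with exponents $a_i\ge a\ge0$ and $-b_j\le0$. Suppose that $F(\xi)=O(\xi^{\delta-1-a})$ at zero for some $\delta>0$. Then $\int_0^\pi A(t)F(t/\eps)dt$ has, as $\eps\to0$, the power-log expansion
\begin{multline}\label{eq:three}
\sum_j\fp\int_0^\pi A(t)F_j(t/\eps)dt+\sum_i\eps\,\fp\int_0^\infty A_i(\eps\xi)F(\xi)d\xi\\
+\sum_{b_j=a_i+1}\int_\eps^1A_i(t)F_j(t/\eps)dt .
\end{multline}
The finite part $\mathrm{fp}$ is the constant term, at fixed $\eps$, in the expansion of $\int_r^\pi$ as $r\to0$, or of $\int_0^r$ as $r\to\infty$. The first sum has exponents $b_j$, and the other two have exponents $a_i+1$.
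\end{lemma}
\begin{proof}
Split the integral at $\sqrt\eps$. Replace $F$ by a partial sum of its expansion to the right of this point, and $A$ by a partial sum to the left. The errors are arbitrarily high powers of $\eps$.

Let $P_{ij}$ be the primitive of $A_i(t)F_j(t/\eps)$ which has no constant term when written through monomials in $t$. Let $\widetilde P_{ij}$ be the primitive which has none when written through monomials in $t/\eps$. The $j$-th integral on the right equals its finite part minus $\sum_iP_{ij}(\sqrt\eps)$. The $i$-th integral on the left equals its finite part plus $\sum_j\widetilde P_{ij}(\sqrt\eps)$. These series are asymptotic, since their terms are $O(\eps^{(a_i+b_j)/2})$. Finally $\widetilde P_{ij}=P_{ij}$ unless $b_j=a_i+1$, and then $\widetilde P_{ij}-P_{ij}$ is the last integral in \eqref{eq:three}.
\end{proof}

\begin{definition}
An \emph{elementary term} is a function
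\[
\eps^aL^kA(t)F(t/\eps),\qquad a\ge0,\quad k\in\Z_+,\quad A\in\cA,\quad F\in\cF,
\]
where either $F\equiv1$ or $A$ vanishes near $\pm\pi$. A family $g=g_\eps(t)$ belongs to $\cE$ if, for all $R$ and $p\in[2,\infty)$, it is within $O(\eps^R)$ in $L^p[-\pi,\pi]$ of a finite sum of elementary terms. We call $g$ \emph{small} if $\|g\|_\infty=O(\eps^\delta)$ for some $\delta>0$.
\end{definition}

\begin{proposition}\label{prop:algebra}
\textup{(a)} $\cE$ is an algebra, and its elements have $L^p$ norms $O(\eps^{-1})$. If $g\in\cE$ is small, then $e^g\in\cE$.

\textup{(b)} $\Pi\cE\subset\cE$. For $F\in\cF_0$, the difference $\Pi[\chi F(\cdot/\eps)]-\chi F^+(\cdot/\eps)$ is a small element of $\cE$.

\textup{(c)} Let $g\in\cE$ and $R>0$. Up to $O(\eps^R)$ in $\ell^2(\Z)$, the sequence of Fourier coefficients of $g$ is a finite sum of sequences
\begin{equation}\label{eq:twotypes}
\eps^aL^k\nu(x)\qquad\text{and}\qquad\eps^{a+1}L^kf(\eps x)\mathbf 1_{\{x\ne0\}},
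\end{equation}
where $a\ge0$ and $\nu$, $f$ are as in Lemma~\ref{lem:fourier}.
\end{proposition}
\begin{proof}
The $L^p$ norm of an elementary term is bounded by a power of $L$, and products of elementary terms are elementary. So (a) follows from H\"older's inequality and Taylor's formula.

We now show that, up to a uniform error $O(\eps^R)$, every elementary term is a finite sum of terms
\begin{equation}\label{eq:additive}
\eps^aL^kA(t),\quad A\in\cA,\qquad\text{and}\qquad\eps^aL^k\chi(t)F(t/\eps),\quad F\in\cF_0,
\end{equation}
with $a\ge0$. It suffices to consider $A(t)F(t/\eps)$ with $A$ vanishing near $\pm\pi$. Take $K>R$ such that $K$ is not an exponent of $A$ and $-K$ is not an exponent of $F$. Let $A^K$ be the sum of the monomials of $A$ at $0\pm$ with exponents below $K$. Let $F^K$ be the sum of the monomials of $F$ at $\pm\infty$ with exponents above $-K$. Then $A-\chi A^K=O(|t|^K)$, and $F-F^K=O(|\xi|^{-K})$ for all $\xi\ne0$. Hence
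\[
A(t)F(t/\eps)=(A-\chi A^K)(t)\,F^K(t/\eps)+\chi(t)A^K(t)F(t/\eps)+O(\eps^K).
\]
The first product is a sum of terms of the first kind in \eqref{eq:additive}. The second is a sum of terms $\eps^aL^k\chi(t)\widetilde F(t/\eps)$, with $\widetilde F(\xi)$ a multiple of $\mathbf 1_{\{\pm\xi>0\}}|\xi|^a\log^l|\xi|\,F(\xi)$. Subtract from $\widetilde F$ its monomials at infinity with exponents $d\in[0,a]$. What remains is in $\cF_0$. The subtracted monomials give terms of the first kind with the factor $\eps^{a-d}$. This proves \eqref{eq:additive}.

Next let $F\in\cF_0$ correspond to $f$. For $x\ne0$, two integrations by parts give
\[
\frac1{2\pi}\int\chi(t)F(t/\eps)e^{-itx}dt=\eps f(\eps x)+\frac1{2\pi x^2}\int_\R\big[(1-\chi(t))F(t/\eps)\big]''e^{-itx}dt .
\]
Insert the expansion of $F$ at infinity in the last integral. Each monomial gives terms $\eps^bL^l\nu(x)$ with $b>0$ and $\nu$ rapidly decreasing. The remainder $F-F^K$ gives $O(\eps^Kx^{-2})$. For $x=0$, the left-hand side has a power-log expansion with positive exponents, by Lemma~\ref{lem:integral}. Thus the Fourier coefficients of $\chi F(\cdot/\eps)$ equal
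\[
\eps f(\eps x)\mathbf 1_{\{x\ne0\}}+\text{a finite sum of terms }\eps^bL^l\nu(x),
\]
with $b$ and $\nu$ as above, up to $O(\eps^R)$ in $\ell^1$.

Together with \eqref{eq:additive} and Parseval's identity this proves (c). Applied to $F$ and to $F^+$, it proves the second claim of (b). So $\Pi$ maps both kinds of terms in \eqref{eq:additive} into $\cE$. As $\Pi$ is bounded on $L^p$, it preserves $\cE$.
\end{proof}

\section{Expansions for the Wiener--Hopf factors}\label{sec:WH}
In Sections~\ref{sec:WH}--\ref{sec:log} we assume (S) and (T). Let $T$ be the operator on $\ell^\infty(\{1,2,\dots\})$ with matrix $\pr(X=y-x)$, so that $T^n$ has matrix $p_n$. Let $W$ be the convex hull of the range of $\varphi$. Since the maximal span is $1$, the set $W$ meets the unit circle only at $1$.

If $1+q\notin W$, then $q+\psi$ takes values in a compact convex set which does not contain zero. By the Wiener--L\'evy theorem, $\ell:=\log(q+\psi)$ has an absolutely convergent Fourier series. Put
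\[
\widehat w_+(t)=\sum_{x\ge0}w_+(x)e^{itx}:=e^{-\Pi\ell(t)},\qquad m_+(x):=\frac{w_+(x)}{\widehat w_+(0)},
\]
and define $w_-$, $m_-$ in the same way from $\ell(-t)$, that is, for the walk $-S$. Then
\[
\widehat w_+(t)\widehat w_-(-t)=\frac1{q+\psi(t)},\qquad\widehat w_+(0)\widehat w_-(0)=\frac1q .
\]
Hence $1+q-T$ is the product of an upper and a lower triangular Toeplitz matrix, both invertible. Its inverse has the matrix (compare \cite[\S19]{Spitzer})
\begin{equation}\label{eq:G}
G(x,y)=\sum_{z=1}^{x\wedge y}w_-(x-z)w_+(y-z).
\end{equation}
The same sum over all integers $z\le x\wedge y$ is the resolvent of the free walk.

By (S), there is $\theta_1<\pi/2$ with $|\arg\psi|\le\theta_1$ and $|\arg\psi_0|\le\theta_1$. Fix $\theta_0\in(\pi/2,\pi-\theta_1)$ and let
\[
q=\eps^\alpha e^{i\theta},\qquad|\theta|\le\theta_0 .
\]
Then $1+q\notin W$ and $|q+\psi|\ge c(|q|+|\psi|)$, and the same bound holds for $\psi_0$. We use principal branches. All coefficient functions below may depend on $\theta$. They do so continuously, their exponents do not depend on $\theta$, and all bounds are uniform in $\theta$. The constructions of Section~\ref{sec:prelim} preserve these properties, so we suppress $\theta$. We state the results for the plus sign; for the minus sign, replace $\rho$ by $\rho^*$.

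Put
\[
\beta(t)=\frac{\psi_0(t)}{\psi(t)}-1,\qquad J(\xi)=\frac{e^{i\theta}}{e^{i\theta}+\psi_0(\xi)},\qquad F_*(\xi)=\log\Big(1+\frac{e^{i\theta}}{\psi_0(\xi)}\Big).
\]
Then $J,F_*\in\cF_0$. Let $\delta>0$ be smaller than every positive element of $\cI$. The function $g(t)=\beta(t)J(t/\eps)$ satisfies
\begin{equation}\label{eq:small}
|g(t)|+|tg'(t)|\le C|t|^\delta(1+|t|/\eps)^{-\alpha}\le C\eps^{\delta/2}|t|^{\delta/2},
\end{equation}
and for small $\eps$ and $0<|t|\le\pi$ we have the identity
\begin{equation}\label{eq:ell}
\ell(t)=\log\psi(t)+F_*(t/\eps)+\log\big(1+\beta(t)J(t/\eps)\big).
\end{equation}

\begin{proposition}\label{prop:factor}
We have $\eps^{\alpha\rho}\widehat w_+\in\cE$ and $-\Pi\ell(0)=\alpha\rho L+O(1)$.
\end{proposition}
\begin{proof}
By \eqref{eq:ell}, $\ell=\log\psi+\chi F_*(\cdot/\eps)+r$, where
\[
r=\chi\log\big(1+\beta J(\cdot/\eps)\big)+(1-\chi)\log(1+q/\psi).
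\]
Expanding both logarithms in power series, we see that $r\in\cE$. By \eqref{eq:small}, the $C^{\delta/2}$ norm of $r$ is $O(\eps^{\delta/2})$, so $\Pi r$ is small. Proposition~\ref{prop:algebra}(b) now gives
\[
\Pi\ell=\Pi\log\psi+\chi F_*^+(\cdot/\eps)+r_1,
\]
where $r_1$ is a small element of $\cE$.

We separate the logarithmic singularities of the first two terms. Write
\begin{align*}
\log\psi(t)&=\alpha\rho\log(1-e^{it})+\alpha\rho^*\log(1-e^{-it})+h(t),\\
F_*(\xi)&=\alpha\rho\log\frac{1-i\xi}{-i\xi}+\alpha\rho^*\log\frac{1+i\xi}{i\xi}+H(\xi).
\end{align*}
By the form of $\psi_0$, the functions $h\in\cA$ and $H\in\cF_0$ are H\"older continuous across zero. Therefore $\Pi h\in\cA$ is bounded. So is $H^+\in\cF_0$, because a H\"older function with power decay has a bounded Hilbert transform. Moreover
\[
\log\frac{1-i\xi}{-i\xi}=\int_0^\infty\frac{1-e^{-u}}u\,e^{i\xi u}du .
\]
So in each of the two decompositions the projection keeps the first logarithm and removes the second. For $0<|t|\le1$ and $\xi=t/\eps$ we obtain
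\begin{equation}\label{eq:product}
\Pi\ell(t)=-\alpha\rho L+\Big[\alpha\rho\log\frac{1-e^{it}}{-it}+\Pi h(t)\Big]+\big[\alpha\rho\log(1-i\xi)+H^+(\xi)\big]+r_1(t).
\end{equation}
Letting $t\to0$ gives the second claim.

By \eqref{eq:product}, $\chi(2t)\eps^{\alpha\rho}\widehat w_+e^{r_1}$ is an elementary term. On the support of $1-\chi(2t)$ we have $\widehat w_+e^{r_1}=e^{-\Pi\log\psi}e^{-\chi F_*^+(\cdot/\eps)}$. There the first factor is smooth, and $F_*^+(t/\eps)$ has a uniform expansion in $\eps$ with positive exponents and smooth coefficients. Hence $\eps^{\alpha\rho}\widehat w_+e^{r_1}\in\cE$. Since $e^{-r_1}\in\cE$, the proof is complete.
\end{proof}

The next lemma identifies the exponents which can occur.
\begin{lemma}\label{lem:exponents}
\textup{(a)} $\eps^{\alpha\rho}\widehat w_+(0)$ and its reciprocal have power-log expansions in $\eps$ with exponents in $\cI$.

\textup{(b)} For fixed $\lambda>0$, so does $\sum_xm_+(x)e^{-\lambda\eps x}$.

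\textup{(c)} For fixed $x$, $w_+(x)$ has an expansion consisting of a formal power series in $q$, with coefficients independent of $\theta$, and of terms with exponents in $1+\cI$.
\end{lemma}
\begin{proof}
(c) Expand the last logarithm in \eqref{eq:ell} in powers of $\beta J$; this series is asymptotic by \eqref{eq:small}. Apply Lemma~\ref{lem:integral} on each side of zero to a Fourier coefficient $\ell_z$ of $\ell$. The functions $A$ have exponents in $\cI$. The expansions of $F_*(t/\eps)$ and $J(t/\eps)^j$ at infinity are power series in $q/\psi_0(t)$. So the first sum in \eqref{eq:three} is a power series in $q$, and the other two have exponents in $1+\cI$. Thus every $\ell_z$ has the stated form. So does $w_+(x)$, which is $e^{-\ell_0/2}$ times a polynomial in $\ell_1,\dots,\ell_x$.

(a) Summing a geometric series, we get for $\lambda>0$
\begin{equation}\label{eq:coth}
\sum_xw_+(x)e^{-\lambda\eps x}=q^{-1/2}\exp\Big(-\frac1{4\pi}\int_{-\pi}^\pi\log\Big(1+\frac{\psi(t)}q\Big)\coth\frac{\eps\lambda+it}2\,dt\Big).
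\end{equation}
By dominated convergence this also holds for $\lambda=0$. With $\xi=t/\eps$, formula \eqref{eq:ell} gives
\begin{equation}\label{eq:ell2}
\log\Big(1+\frac\psi q\Big)=\log\big(1+e^{-i\theta}\psi_0(\xi)\big)+\log\frac{\psi(t)}{\psi_0(t)}-\sum_{j\ge1}\frac{(-\beta(t)J(\xi))^j}j .
\end{equation}
Also, for some functions $h_j$ which are smooth on $[-\pi,\pi]$,
\[
\frac12\coth\frac{\eps\lambda+it}2=\frac1{\eps(\lambda+i\xi)}+\sum_{j\ge0}(\eps\lambda)^jh_j(t).
\]
This kernel is $O(1/|t|)$. By \eqref{eq:small}, both series can be truncated under the integral at the cost of an arbitrarily high power of $\eps$. Every term of \eqref{eq:ell2} vanishes at $t=0$ like a positive power, so Lemma~\ref{lem:integral} applies to every product. It shows that the integral in \eqref{eq:coth} has an expansion with exponents in $\cI$. For $\lambda=0$, Proposition~\ref{prop:factor} says that the part of $\Pi\ell(0)+\alpha\rho L$ with exponent zero is a constant. Exponentiating gives (a).

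(b) By \eqref{eq:coth}, $\sum_xm_+(x)e^{-\lambda\eps x}=e^\Lambda$, where
\begin{equation}\label{eq:Lambda}
\Lambda=-\frac1{2\pi}\int_{-\pi}^\pi\log\Big(1+\frac{\psi(t)}q\Big)\Big[\frac1\eps K\Big(\frac t\eps\Big)+\sum_{j\ge1}(\eps\lambda)^jh_j(t)\Big]dt
\end{equation}
and $K(\xi)=(\lambda+i\xi)^{-1}-(i\xi)^{-1}=\lambda\xi^{-2}+O(|\xi|^{-3})$ at infinity. We already know that the exponents of $\Lambda$ lie in $\cI$. Because of the decay of $K$, the first and third sums in \eqref{eq:three} contribute only exponents $\ge1$. The only term with exponent zero is the constant $-\frac1{2\pi}\int_\R\log(1+e^{-i\theta}\psi_0)K\,d\xi$. Exponentiating gives (b).
\end{proof}

We can now describe the factors at all distances from the boundary.
\begin{proposition}\label{prop:onepoint}
There are functions $b^+_{\gamma,k}$, $f^+_{\gamma,k}$ and tempered distributions $\mu^+_{\gamma,k}$, $\gamma\in\cI$, such that the following holds for every $N\ge0$.

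\textup{(a)} We have $|b^+_{\gamma,k}(x)|\le C(1+x)^{\gamma+1}$ and, for $0\le x\le1/\eps$,
\[
w_+(x)=\sum_{\gamma\le N,\,k}\eps^\gamma L^kb^+_{\gamma,k}(x)+O\big(\eps^{-2}(\eps(1+x))^N\big).
\]
The series has the form described in Lemma~\ref{lem:exponents}\textup{(c)}.

\textup{(b)} The function $f^+_{\gamma,k}$ is smooth on $(0,\infty)$. It has smooth power-log expansions at zero with exponents $\ge-1-\gamma$ and at infinity with exponents $\le-1$. For $x\ge1$,
\begin{gather*}
m_+(x)=\sum_{\gamma\le N,\,k}\eps^{1+\gamma}L^kf^+_{\gamma,k}(\eps x)+e_N(x),\\
\Big(\sum_{z\ge x}|e_N(z)|^2\Big)^{1/2}\le C\eps^{-1}\Big(\eps+\frac1x\Big)^N.
\end{gather*}

\textup{(c)} For every Schwartz function $g$, the sum $\sum_xm_+(x)g(\eps x)$ has the power-log expansion $\sum\eps^\gamma L^k\langle\mu^+_{\gamma,k},g\rangle$. The distribution $\mu^+_{\gamma,k}$ is supported in $[0,\infty)$ and equals $f^+_{\gamma,k}$ on $(0,\infty)$.
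\end{proposition}
\begin{proof}
(a) Apply Proposition~\ref{prop:algebra}(c) to $\eps^{\alpha\rho}\widehat w_+$, divide by $\eps^{\alpha\rho}$, and expand the functions $f$ at zero. Sequences of the first type in \eqref{eq:twotypes} give exponents $\gamma=a-\alpha\rho\ge-1$ with bounded coefficients. Those of the second type give coefficients $x^d\log^lx$, with $d>-1$, at the exponent $\gamma=a+1+d-\alpha\rho\ge d$. So every coefficient is $O((1+x)^{\gamma+1})$. Keeping the terms with $\gamma\le N+2$ leaves an error $O(\eps^{-1}(\eps(1+x))^{N+2})$. By uniqueness of expansions at fixed $x$, the terms with $\gamma\le N$ are those of Lemma~\ref{lem:exponents}(c). The others are absorbed in the stated remainder.

(c) By Proposition~\ref{prop:factor} and Lemma~\ref{lem:exponents}(a), the Fourier series $\widehat m_+$ belongs to $\cE$. Write $g(u)=\int\check g(\xi)e^{i\xi u}d\xi$. Then
\[
\sum_xm_+(x)g(\eps x)=\int_\R\widehat m_+(\eps\xi)\check g(\xi)\,d\xi .
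\]
The region $|\xi|>\eps^{-1/2}$ contributes less than any power of $\eps$. On its complement, replace $\widehat m_+$ by elementary terms and expand the factors $A(\eps\xi)$ at zero. This gives a power-log expansion whose coefficients $\mu^+_{\gamma,k}$ are tempered distributions. They are supported in $[0,\infty)$, since $m_+$ is. Taking $g(u)=e^{-\lambda u}$ for $u\ge-1$, we see that their Laplace transforms are the coefficients in Lemma~\ref{lem:exponents}(b). Hence $\mu^+_{\gamma,k}=0$ for $\gamma\notin\cI$. The last claim of (c) is proved together with (b).

(b) Apply Proposition~\ref{prop:algebra}(c) to $\widehat m_+$. In each term $\eps^aL^k\nu(x)$ expand $\nu$ at infinity, and write
\[
x^{-d}\log^lx=\eps^dv^{-d}(L+\log v)^l,\qquad v=\eps x,\quad d\ge1.
\]
Together with the sequences of the second type in \eqref{eq:twotypes}, this produces terms $\eps^{1+\gamma}L^kf(\eps x)$, where $\gamma\ge0$ and $f$ has the stated expansions. The $\ell^2$ norm of such a term on $[x,\infty)$ is at most a power of $L$ times $(\eps+1/x)^\gamma$.

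Keep the terms with $\gamma\le N':=N+2$. If $a\le N'$, what is left of $\eps^aL^k\nu(x)$ is $O(\eps^aL^kx^{a-N'-1})$. If $a>N'$, the whole term is $O(\eps^{N'})$ in $\ell^2$. So we obtain the required bound with $N'$ in place of $N$.

Now test against $g\in C_c^\infty(0,\infty)$. Riemann sums of smooth compactly supported functions equal their integrals up to any power of $\eps$, and the remainder contributes $O(\eps^{N+1/2})$. So for $\gamma\le N$ the coefficients are the restrictions of $\mu^+_{\gamma,k}$ to $(0,\infty)$. In particular they do not depend on $N$ and vanish for $\gamma\notin\cI$. The terms with $\gamma>N$ are absorbed in $e_N$.
\end{proof}

We shall use the following consequence of (b): for $j\ge0$ and $v>0$,
\begin{equation}\label{eq:fbound}
|(f^\pm_{\gamma,k})^{(j)}(v)|\le C(v\wedge1)^{-2-\gamma-j}(1+v)^{-2/3}.
\end{equation}

\section{Proofs of Theorems \ref{thm:1}--\ref{thm:4}}\label{sec:proofs}
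Besides $G$, we consider the difference between the free resolvent and $G$, and the row sums of $G$. By \eqref{eq:G}, they are
\begin{align}
G_1(x,y)&=\frac1q\sum_{z\ge0}m_-(x+z)m_+(y+z),\label{eq:G1}\\
G_2(x)&=\widehat w_+(0)\sum_{z=0}^{x-1}w_-(z)=\frac1q\sum_{z=0}^{x-1}m_-(z).\label{eq:G2}
\end{align}
Let $H$ be one of $G$, $G_1$, $G_2$. Let $h_n$ be, respectively, $p_n(x,y)$, $\pr(S_n=y-x)-p_n(x,y)$ or $\pr(\tau_x>n)$. The spectra of $T$ and of the free transition operator lie in $W$. So
\begin{equation}\label{eq:cauchy}
h_n=\frac1{2\pi i}\oint(1+q)^nH\,dq,
\end{equation}
where $1+q$ goes once around $W$.

Put $u=\eps x$ and $v=\eps y$. To each regime we attach a point $\omega$ and a number $D=D(\omega)\ge1$:
\[
\begin{array}{l|ccccc}
\text{regime}&\text{I}&\text{II}&\text{III}&\text{IV}&\text{V}\\\hline
H&G&G&G_1&G_2&G_2\\
\omega&(x,y)&(x,v)&(u,v)&x&u\\
D&x+y&x/(v\wedge1)&1/(u\wedge v\wedge1)&x&u\vee u^{-1}
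\end{array}
\]
For $\eps=1/c_n$, the five ranges in Theorems~\ref{thm:1}--\ref{thm:4} are exactly $D\le c_n^{1-\eta}$.

Call $H$ \emph{expandable} in a regime if there are functions $\Phi_{\gamma,k}$, $\gamma\ge-1$, and a constant $b\ge1$ such that $|\Phi_{\gamma,k}|\le C_\gamma D^{\gamma+b}$ and, for every $N$,
\begin{equation}\label{eq:expandable}
H=\sum_{\gamma\le N,\,k}\eps^\gamma L^k\Phi_{\gamma,k}(\omega)+O\big(\eps^{-b}(\eps D)^N\big),\qquad\eps D\le\tfrac12 .
\end{equation}
The sum is finite, and $b$ does not depend on $N$. Each term is $O(\eps^{-b-1}(\eps D)^{\gamma+b})$. Hence, at the cost of a fixed increase of $b$, we may multiply such expansions and drop any finite number of terms with $\gamma>N$.

Let $\mathcal C$ be the contour, oriented upwards, which consists of the arc $|s|=1$, $|\arg s|\le\theta_0$ and the two rays $|s|\ge1$, $\arg s=\pm\theta_0$. Define polynomials $\pi_j$ by $(1+s/n)^n=e^s\sum_{j\ge0}\pi_j(s)n^{-j}$, so that $\pi_0=1$. For $\sigma\ge1$, let $\omega_\sigma$ be obtained from $\omega$ by multiplying $u$ and $v$ by $\sigma$.

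\begin{lemma}\label{lem:transfer}
Suppose that $H$ is expandable, and form $\omega$ with $\eps=1/c_n$. Then, in the range $D\le c_n^{1-\eta}$,
\begin{equation}\label{eq:transfer}
h_n\simeq\sum_{\gamma,k}\sum_{j\ge0}\frac1{n^{1+j}c_n^\gamma}\,\frac1{2\pi i}\int_{\mathcal C}e^s\pi_j(s)\,\sigma^\gamma\log^k\Big(\frac{c_n}\sigma\Big)\Phi_{\gamma,k}(\omega_\sigma)\,ds .
\end{equation}
Here $\sigma=|s|^{1/\alpha}$, $\theta=\arg s$, and the terms are ordered by $\gamma+\alpha j$.
\end{lemma}
\begin{proof}
In \eqref{eq:cauchy} let $q=s/n$ with $s\in\mathcal C$ as long as $|q|\le q_0$, where $q_0$ is a small constant. On this part $|1+q|^n\le Ce^{-c|s|}$. Close the contour by a fixed curve along which $1+q$ stays in the open unit disc and outside $W$. The resolvents are bounded on this curve, so its contribution is exponentially small.

By Proposition~\ref{prop:algebra}(a), the $\ell^2$ norms of $w_\pm$ and $m_\pm$ are $O(\eps^{-2})$. The Cauchy--Schwarz inequality gives $|H|\le n^C$ on the first part of the contour; for $G_2$ we use $x\le c_n^2$. So we may restrict the integral to $|s|\le\log^2n$.

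There $\eps=\sigma/c_n$, the point in \eqref{eq:expandable} is $\omega_\sigma$, and $D(\omega_\sigma)\le\sigma D(\omega)$. Thus $\eps D(\omega_\sigma)\le\sigma^2c_n^{-\eta}\le1/2$ for large $n$. The remainder in \eqref{eq:expandable} contributes $O(c_n^{b-\eta N})$. Truncating the series for $(1+s/n)^n$ before $j=M$ gives an error $O(|e^s||s|^{2M}n^{-M})$. Finally, the integrands grow polynomially in $|s|$ apart from $e^s$, so each integral can be extended to all of $\mathcal C$.

The coefficients in \eqref{eq:transfer} are $O(D^{\gamma+b})$. Hence each term is $O(c_n^{b+1-\eta(\gamma+\alpha j)})$, and every sufficiently long partial sum has the required accuracy.
\end{proof}

Since $\alpha\in\cI$, exponents in $\gamma_0+\cI$ in \eqref{eq:expandable} give $n^{-1}c_n^{-\gamma_0}$ times a series indexed by $\cI$. In all the cases below, \eqref{eq:fbound} allows us to differentiate the integrals in \eqref{eq:transfer} with respect to $u$ and $v$, so the coefficients are smooth. It remains to verify \eqref{eq:expandable}.

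\begin{proof}[Proof of Theorem~\ref{thm:1}]
The sum \eqref{eq:G} has at most $D$ terms. Inserting Proposition~\ref{prop:onepoint}(a) for both factors shows that $G$ is expandable in regime I. Its expansion consists of a power series in $q$ and of terms with exponents in $1+\cI$. The powers of $q$ contribute nothing to \eqref{eq:transfer}, because $\int_{\mathcal C}e^ss^j\,ds=0$ for $j\in\Z_+$. The other terms give the stated series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
In regime II we have $\eps D=x/(y\wedge\eps^{-1})\le1/2$. Thus $x\le y/2$ and
\[
G(x,y)=\widehat w_+(0)\sum_{z=1}^xw_-(x-z)m_+(y-z).
\]
Expand the three factors by Lemma~\ref{lem:exponents}(a) and Proposition~\ref{prop:onepoint}(a),(b). The remainders are admissible in \eqref{eq:expandable}, since $\eps x\le\eps D$ and $\eps+1/(y-z)\le3\eps D$.

Now expand $f^+_{\gamma_2,k_2}(v-\eps z)$ by Taylor's formula at $v$. Apart from $\widehat w_+(0)$ and powers of $L$, we obtain the terms
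\[
\eps^{1+\gamma_1+\gamma_2+j}\Big(\sum_{z=1}^x\frac{(-z)^j}{j!}\,b^-_{\gamma_1,k_1}(x-z)\Big)(f^+_{\gamma_2,k_2})^{(j)}(v).
\]
By \eqref{eq:fbound}, the coefficient of the power of $\eps$ is $O(D^{\gamma_1+\gamma_2+j+2})$. The Taylor remainder of order $j$ obeys the same bound, because $v-\eps z\ge v/2$. So $G$ is expandable with exponents in $1-\alpha\rho+\cI$. Lemma~\ref{lem:transfer} gives the expansion, as $n^{-1}c_n^{\alpha\rho-1}=n^{-\rho^*}c_n^{-1}$.

Each $(f^+_{\gamma,k})^{(j)}$ is bounded at infinity. So, for every $R>0$ which is not one of its exponents at zero, it differs from a partial sum of its expansion there by $O(v^R)$ on the whole half-line. Substituting $\sigma v$ for $v$ and integrating in \eqref{eq:transfer} shows that $P_{\gamma,k}(x,\cdot)$ has a power-log expansion at zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We first recall why \eqref{eq:free} holds. Since $|\varphi(t)|\le e^{-c|t|^\alpha}$ on $[-\pi,\pi]$, up to any power of $n$ we have
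\[
\pr(S_n=z)=\frac1{2\pi c_n}\int_{|\xi|^\alpha\le\log^2n}e^{-i\xi z/c_n}\,e^{-\psi_0(\xi)}\,e^{-\psi_0(\xi)\varrho(\xi/c_n)}\,d\xi .
\]
Here $\varrho=-(\log\varphi)/\psi_0-1$ has power-log expansions at $0\pm$ with exponents in $\cI\setminus\{0\}$. Expanding the last exponential and extending the integrals to $\R$ gives \eqref{eq:free}, with smooth bounded coefficients. Of (T), this argument uses only the expansion of $\psi$ at zero. No logarithm appears at an exponent lower than that of the first logarithm in $\psi/\psi_0$.

It remains to expand $G_1$ in regime III, where $\eps D=1/(x\wedge y\wedge\eps^{-1})$. Insert Proposition~\ref{prop:onepoint}(b) in \eqref{eq:G1}. By the Cauchy--Schwarz inequality, the remainders are admissible. The main terms are
\[
q^{-1}\eps^{2+\gamma_1+\gamma_2}L^{k_1+k_2}\sum_{z\ge0}\phi(\eps z),\qquad\phi(r)=f^-_{\gamma_1,k_1}(u+r)f^+_{\gamma_2,k_2}(v+r).
\]
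By \eqref{eq:fbound},
\[
|\phi^{(j)}(0)|+\int_0^\infty|\phi^{(j)}|\le CD^{\gamma_1+\gamma_2+j+4}.
\]
With Bernoulli numbers $\mathsf B_j$, $\mathsf B_1=-1/2$, the Euler--Maclaurin formula reads
\begin{equation}\label{eq:EM}
\eps\sum_{z\ge0}\phi(\eps z)=\int_0^\infty\phi-\sum_{j=1}^M\frac{\mathsf B_j}{j!}\eps^j\phi^{(j-1)}(0)+O\Big(\eps^M\int_0^\infty|\phi^{(M)}|\Big).
\end{equation}
So $G_1$ is expandable with exponents in $1-\alpha+\cI$. Apply Lemma~\ref{lem:transfer} and subtract the result from \eqref{eq:free} with $z=y-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
In regime IV use the first expression in \eqref{eq:G2}. By Lemma~\ref{lem:exponents}(a) and Proposition~\ref{prop:onepoint}(a), it is expandable with exponents in $-\alpha\rho+\cI$. This gives the first expansion.

In regime V write
\[
qG_2(x)=\sum_{z\ge0}m_-(z)\chi(\eps z)+\sum_{z<x}m_-(z)(1-\chi(\eps z))-\sum_{z\ge x}m_-(z)\chi(\eps z).
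\]
The first sum is expanded by Proposition~\ref{prop:onepoint}(c). The other two have $O(\eps^{-2})$ non-zero terms, all with $z\ge x\wedge\eps^{-1}$. We treat them by Proposition~\ref{prop:onepoint}(b) and the Euler--Maclaurin formula, as in the previous proof. The result is the expansion
\begin{equation}\label{eq:survival}
\sum_{\gamma,k}\eps^\gamma L^k\Big(M_{\gamma,k}(u)+\sum_{j\ge1}\frac{\mathsf B_j}{j!}\eps^j(f^-_{\gamma,k})^{(j-1)}(u)\Big)
\end{equation}
of $qG_2(x)$, where
\[
M_{\gamma,k}(u)=\langle\mu^-_{\gamma,k},\chi\rangle+\int_0^uf^-_{\gamma,k}(1-\chi)-\int_u^\infty f^-_{\gamma,k}\chi .
\]
On $(0,\infty)$, this is the primitive of $\mu^-_{\gamma,k}$ which vanishes on the negative half-line. The bounds required in \eqref{eq:expandable} follow from \eqref{eq:fbound}. Dividing by $q$ multiplies the integrand in Lemma~\ref{lem:transfer} by $n/s$, which does not affect its proof. This gives the second expansion.
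\end{proof}

\section{Proof of Theorem \ref{thm:5}}\label{sec:log}
We look for the terms of $\Lambda$ in \eqref{eq:Lambda} which have exponent at most $1$ and contain $L$. Insert \eqref{eq:ell2} and consider the three sums in \eqref{eq:three} in turn.

The first sum is the finite part of the integral of the expansion at fixed $t$. The two factors of the integrand expand as
\[
\log\psi(t)-\log q+\frac q{\psi(t)}-\dots\qquad\text{and}\qquad\frac{\eps\lambda}{4\sin^2(t/2)}+O(\eps^2).
\]
The only candidate is a multiple of $\eps\log q$. Its coefficient is zero, since
\[
\int_r^\pi\frac{dt}{4\sin^2(t/2)}=\frac12\cot\frac r2
\]
has no constant term.

In the second sum, a logarithm can only come from a monomial $A_i$ which carries one. By assumption such a monomial has $a_i>1$, and it contributes to $\Lambda$ with exponent at least $a_i$.

In the third sum, the terms with $h_j$ have exponents at least $2$. The terms with $\eps^{-1}K$ have exponent $b_j-1=a_i$, where $b_j\ge2$. So we need $b_j=2$ and $a_i=1$. The first term of \eqref{eq:ell2} has $A\equiv1$, and the terms containing $J$ have $b_j>2$. Only $\log(\psi/\psi_0)$ remains. Its coefficients of $|t|$ at $0+$ and $0-$ are complex conjugates with real part $\varkappa$. The contribution to $\Lambda$ is therefore
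\[
-\frac1{2\pi}\cdot2\varkappa\int_\eps^1t\,\frac{\eps\lambda}{t^2}\,dt=-\frac\varkappa\pi\,\lambda\eps L .
\]

Now exponentiate. The coefficients of $e^\Lambda$ are the Laplace transforms of $\mu^+_{\gamma,k}$, and multiplication by $\lambda$ corresponds to differentiation. The number $\varkappa$ is the same for $S$ and $-S$. Hence $\mu^\pm_{\gamma,k}=0$ for $\gamma\le1$ and $k\ge1$, except that
\[
\mu^\pm_{1,1}=-\frac\varkappa\pi\,(\mu^\pm_{0,0})'.
\]

Put $\Phi(u,v)=\int_0^\infty f^-_{0,0}(u+r)f^+_{0,0}(v+r)\,dr$. By \eqref{eq:EM}, the leading term of $G_1$ is $q^{-1}\eps\Phi$. Its only logarithmic term of relative exponent at most $1$ is
\[
-\frac\varkappa\pi\,q^{-1}\eps^2L\,(\partial_u+\partial_v)\Phi .
\]
In \eqref{eq:transfer} we have $L=\log c_n-\log\sigma$ and
\[
\eps\,[(\partial_u+\partial_v)\Phi](\sigma u,\sigma v)=c_n^{-1}(\partial_u+\partial_v)[\Phi(\sigma u,\sigma v)].
\]
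So the claimed relations hold for the coefficients of $\pr(S_n=y-x)-p_n(x,y)$. The expansion \eqref{eq:free} has no logarithms with $\gamma\le1$, and $\partial_u+\partial_v$ annihilates $g_{0,0}(v-u)$. This proves the statement about $B_{\gamma,k}$.

For $Q_{\gamma,k}$ we argue in the same way from \eqref{eq:survival}, using $M_{1,1}=-(\varkappa/\pi)M_{0,0}'$. \qed

\section{Proof of Theorem \ref{thm:6}}\label{sec:converse}
We first show that $V^*$ has a power-log expansion at infinity. Fix an integer $K\ge2\alpha$ and put
\[
n_i=2^iy^K,\qquad h_i(y)=n_ic_{n_i}\,p_{n_i}(1,y).
\]
For fixed $i$ and large $y$, the triple $(n_i,1,y)$ lies in the ranges of both Theorem~\ref{thm:1} and Theorem~\ref{thm:2}, with $\eta=\alpha/(2K)$. The ratio $y/c_{n_i}$ is a constant times a negative power of $y$. So the conclusion of Theorem~\ref{thm:2} implies that every $h_i$ has a power-log expansion in $y$.

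On the other hand, fix $R$. By the conclusion of Theorem~\ref{thm:1} and by \eqref{eq:doney}, there is $N$ such that, for each fixed $i$,
\[
h_i(y)=CV^*(y)+\sum_{0<\gamma\le N,\,k}\frac{\log^kc_{n_i}}{c_{n_i}^\gamma}\,U_{\gamma,k}(1,y)+O(y^{-R}),
\]
with $C>0$. As a function of $i$, the sum is a linear combination of finitely many sequences $i^l2^{-i\gamma/\alpha}$ with $\gamma>0$. Choose a polynomial $\sum_id_iz^i$ which equals $1$ at $z=1$ and vanishes to sufficiently high order at all the points $2^{-\gamma/\alpha}$. Then
\[
CV^*(y)=\sum_id_ih_i(y)+O(y^{-R}).
\]
Since $R$ is arbitrary, $V^*$ has a power-log expansion.

Consequently $v_+(y)=V^*(y+1)-V^*(y)$ has one too. As $0\le v_+\le1$, its exponents are $\le0$, and those of $v_+(y)-v_+(y-1)$ are $\le-1$. Let $H_+$ and $H_-$ be the first strict ascending ladder heights of $S$ and $-S$. For $|z|<1$ we have $\sum_yv_+(y)z^y=(1-\E z^{H_+})^{-1}$. Lemma~\ref{lem:fourier}(a), together with the same argument for $-S$, shows that
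\[
\frac{1-e^{it}}{1-\E e^{itH_+}}\in\cA,\qquad\frac{1-e^{-it}}{1-\E e^{-itH_-}}\in\cA .
\]
By the Wiener--Hopf factorization \cite[\S17]{Spitzer}, the product of the two denominators is a positive multiple of $\psi(t)$. Thus $|1-e^{it}|^2/\psi(t)$ belongs to $\cA$. It has no zeros in $0<|t|\le\pi$, and its leading term $t^2/\psi_0(t)$ carries no logarithm. Taking the reciprocal, we conclude that $\psi\in\cA$. Now Lemma~\ref{lem:fourier}(a) gives (T). \qed

\section*{Statement on the use of generative AI}
This text, including the proofs, was produced by an AI system. It has not been checked by a human referee.

\end{document}
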